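\documentclass[12pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{0.3em}{-.5em}%
  {$\bullet$ \ \normalfont\itshape}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\rd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[Band functions near the Landau levels]{Band functions near the Landau levels in one-edge quantum Hall systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau Hamiltonian in a half-plane with a Dirichlet condition on the edge. Hislop, Popoff and Soccorsi determined how its band functions and their derivatives behave at large wave number, and deduced that bulk states carry little current and stay away from the edge. We give a short proof of these results. Green's formula and the Hadamard formula yield a first order differential equation for the distance from a band function to its Landau level. One integration gives the asymptotics of the band function, and the equation itself then gives that of the derivative. No quasi-mode, resolvent estimate or parabolic cylinder function is needed.
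\end{abstract}

\maketitle

\tableofcontents

\noindent {\bf AMS Mathematics Subject Classification:} 35J10, 81Q10, 35P20.\\
\noindent {\bf Keywords:} Magnetic Schr\"odinger operators, band functions, bulk states.

\section{Introduction}

An electron moving in the plane under a constant transverse magnetic field has its energy quantized on the Landau levels. When the electron is confined to a half-plane, each level spreads into a band, described by a function of the wave number along the edge. States whose energy stays away from the Landau levels are \emph{edge states}: they live near the boundary and travel along it \cite{DBP}. The \emph{bulk states} have energies close to a Landau level. Since a band function reaches its level only at infinite wave number, these states are governed by the asymptotics of the band function and of its derivative.

Both asymptotics were established, with a remainder estimate, by Hislop, Popoff and Soccorsi \cite{HPS}. As these authors point out, earlier results are due to Popoff \cite{Po} and, including the derivative, to Ivrii \cite{Iv}. The proof in \cite{HPS} follows Bolley and Helffer \cite{BH}. It builds a quasi-mode from a Hermite function and a truncated growing solution of the same equation, and applies the Kato--Temple inequality. The derivative then requires a second argument, which compares the quasi-mode with the eigenfunction in $H^1$ and then in $H^2$.

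Several other methods are available for this problem or its close relatives. Bruneau, Miranda and Raikov \cite{BMR} study the first band function through a rank-one difference of resolvents. Gannot \cite{Ga} treats wells confined to an interval by a WKB construction and a fixed point iteration. One may also characterize the eigenvalues as zeros of special functions and use the asymptotic theory of these functions, as in \cite{HPRS} for magnetic steps and \cite{BW} for the disk. Trial states and Temple's inequality are used for the disk in \cite{KM}; see also \cite{HKN}.

In this article we prove the two asymptotics of \cite{HPS} together, without constructing any approximate solution. The eigenfunction is controlled by a single convexity inequality, and the only asymptotic information we need on a special function is the leading term of a Hermite polynomial.

\subsection{The half-plane model}

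\paragraph{Fiber operators}
Let $\Omega:=\R_+^*\times\R$. After a dilation the magnetic field has strength one, and the Hamiltonian is the Dirichlet realization in $L^2(\Omega)$ of
$$H:=-\partial_x^2+(-i\partial_y-x)^2 .$$
The unitary Fourier transform $\varphi\mapsto\hat\varphi$ in the variable $y$ turns $H$ into the direct integral of the operators
$$\gh(k):=-\partial_x^2+(x-k)^2,\quad k\in\R,$$
defined in $L^2(\R_+^*)$ as Friedrichs extensions from $C_0^\infty(\R_+^*)$. Their common form domain is $\{u\in H_0^1(\R_+^*),\ xu\in L^2(\R_+^*)\}$.

\paragraph{Band functions}
The spectrum of $\gh(k)$ consists of simple eigenvalues $\lambda_1(k)<\lambda_2(k)<\cdots$. We write $u_n(\cdot,k)$ for the real normalized eigenfunction associated with $\lambda_n(k)$ such that $u_n'(0,k)>0$. Primes on eigenfunctions denote derivatives in $x$. By analytic perturbation theory \cite[Chapter VII]{Ka}, each $\lambda_n$ is real analytic and obeys the Feynman--Hellmann formula
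\begin{equation}\label{E:FH}
\lambda_n'(k)=-2\int_0^{\infty}(x-k)\,u_n(x,k)^2\rd x .
\end{equation}
The function $\lambda_n$ decreases strictly from $+\infty$ to the Landau level $E_n:=2n-1$. Indeed $\lambda_n(k)\geq k^2$ for $k\leq0$, and the rest is proved in Lemma \ref{L:basic}.

\subsection{Bulk states and their current}

For $n\in\N^*$ and $\delta\in(0,2)$, let $k_n(\delta)$ be the solution of $\lambda_n(k)=E_n+\delta$. The \emph{bulk space} $X^{\rm b}_{n,\delta}$ of \cite{HPS} consists of the states of the $n$-th band with energy in $(E_n,E_n+\delta)$. These are the functions $\varphi\in L^2(\Omega)$ such that
\begin{equation}\label{E:bulk}
\hat\varphi(x,k)=\varphi_n(k)\,u_n(x,k),
\end{equation}
where $\varphi_n\in L^2(\R)$ vanishes for $k<k_n(\delta)$. Notice that $\|\varphi\|_{L^2(\Omega)}=\|\varphi_n\|_{L^2(\R)}$.

We normalize the current operator as $J_y:=i[H,y]=2(-i\partial_y-x)$. Then \eqref{E:FH} gives the expression of the current used in \cite{HPS}:
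\begin{equation}\label{E:current}
\langle J_y\varphi,\varphi\rangle=\int_{k_n(\delta)}^{\infty}\lambda_n'(k)\,|\varphi_n(k)|^2\rd k,\quad \varphi\in X^{\rm b}_{n,\delta}.
\end{equation}

\subsection{Main results and outline}

The three statements below are those of \cite{HPS}; our contribution is their proof. The main one describes the band functions at infinity.

\begin{theorem}\label{T:main}
Let $n\in\N^*$ and $\gamma_n:=(2^{n-1}(n-1)!\sqrt\pi)^{-1/2}$. Then, as $k\to+\infty$,
\begin{enumerate}[i)]
\item $\lambda_n(k)=E_n+2^{2n-1}\gamma_n^2\,k^{2n-1}e^{-k^2}\left(1+\cO(k^{-2})\right)$,
\item $\lambda_n'(k)=-2^{2n}\gamma_n^2\,k^{2n}e^{-k^2}\left(1+\cO(k^{-2})\right)$.
\end{enumerate}
\end{theorem}

The proof rests on the exact identity
$$\frac{\mathrm d}{\mathrm dk}\,\frac1{\lambda_n(k)-E_n}=\frac{c_n(k)^2}{\Psi_n(k)^2},$$
where $\Psi_n$ is the $n$-th Hermite function and $c_n(k)$ is the scalar product of $u_n(\cdot,k)$ with $\Psi_n(\cdot-k)$. Its advantage is that the exponential factor is carried entirely by the explicit function $\Psi_n$. The unknown eigenfunction enters only through $c_n(k)^2$, for which the crude estimate $1+\cO(k^{-3})$ is more than enough.

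The ingredients are classical. The Hadamard formula (see e.g. \cite{DH}) is already the starting point for Part ii) in \cite{HPS}, and Green's formula is a standard way of comparing eigenvalues on nested domains. The expression of a confinement shift through $\int\Psi_n^{-2}$ goes back, at a formal level, to Hull and Julius \cite{HJ}, and this integral also defines the growing solution in \cite{HPS,Ga}. We are not aware of an earlier proof based on the above differential equation.

Our next statement bounds the current of a bulk state.

\begin{theorem}\label{T:current}
Given $n\in\N^*$, there are $\mu_n>0$ and $\delta_n>0$ such that, for $\delta\in(0,\delta_n)$ and $\varphi\in X^{\rm b}_{n,\delta}$,
$$|\langle J_y\varphi,\varphi\rangle|\leq\left(2\delta\sqrt{|\log\delta|}+\mu_n\frac{\delta\log|\log\delta|}{\sqrt{|\log\delta|}}\right)\|\varphi\|^2_{L^2(\Omega)} .$$
\end{theorem}

The last one shows that such a state has little mass near the edge.

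\begin{theorem}\label{T:loc}
Given $n\in\N^*$, there is $C_n>0$ with the following property. For each $\epsilon\in(0,1)$ one can find $\delta_n(\epsilon)>0$ such that, for $\delta\in(0,\delta_n(\epsilon))$ and $\varphi\in X^{\rm b}_{n,\delta}$,
$$\int_0^{(1-\epsilon)\sqrt{|\log\delta|}}\|\varphi(x,\cdot)\|^2_{L^2(\R)}\rd x\leq C_n\,\epsilon^{2n-1}\delta^{\epsilon^2}|\log\delta|^{\frac{2n-1}2(1-\epsilon^2)}\|\varphi\|^2_{L^2(\Omega)} .$$
\end{theorem}

Theorem \ref{T:main} is proved in Section \ref{S:asym}, and Theorems \ref{T:current} and \ref{T:loc} are deduced in Section \ref{S:bulk}. From now on $n$ is fixed. The letter $C$ and the constants implicit in $\cO$ depend only on $n$.

\section{Asymptotics of the band functions and of their derivative}\label{S:asym}

The proof of Theorem \ref{T:main} has three steps. We first collect standard facts on the oscillator on the line and on the half-line. We then expand the eigenfunction in the Hermite basis and show that one coefficient dominates. Finally we derive the differential equation and integrate it. Throughout this section we write $u:=u_n(\cdot,k)$ and
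$$\omega(k):=\lambda_n(k)-E_n,\qquad s(k):=u_n'(0,k)>0 .$$

\subsection{Preliminaries: Hermite functions and Hadamard formula}

Let $H_j$ be the Hermite polynomial of degree $j$. It has leading coefficient $2^j$ and the parity of $j$. The functions $\Psi_m(t):=\gamma_mH_{m-1}(t)e^{-t^2/2}$, $m\in\N^*$, form an orthonormal basis of $L^2(\R)$ and solve $-\Psi_m''+t^2\Psi_m=E_m\Psi_m$. In particular $\Psi_n^2$ is even and
\begin{equation}\label{E:Psi}
\Psi_n(t)^2=a\,t^{2n-2}e^{-t^2}\left(1+\cO(t^{-2})\right)\ \text{ as } t\to+\infty,\qquad a:=2^{2n-2}\gamma_n^2 .
\end{equation}
Moreover $\|\Psi_m'\|^2_{L^2(\R)}\leq E_m$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:sup}
\Psi_m(t)^2=\int_{-\infty}^t\Psi_m\Psi_m'-\int_t^{\infty}\Psi_m\Psi_m'\leq\sqrt{E_m},\quad t\in\R .
\end{equation}

The following facts are well known. We include their proof for completeness.

\begin{lemma}\label{L:basic}
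We have the Hadamard formula
\begin{equation}\label{E:Hadamard}
\omega'(k)=-s(k)^2,\quad k\in\R .
\end{equation}
Furthermore $\omega>0$, and $\omega(k)\to0$ as $k\to+\infty$.
\end{lemma}

\begin{proof}
Put $W:=(u')^2-((x-k)^2-\lambda_n(k))u^2$. The eigenvalue equation gives $W'=-2(x-k)u^2$. Both $W$ and $W'$ are integrable on $\R_+^*$, so $W$ tends to zero at infinity, and \eqref{E:FH} becomes $\lambda_n'(k)=-W(0)=-s(k)^2$.

By the min-max principle and a translation, $\lambda_n(k)$ is the infimum, over the $n$-dimensional subspaces $F$ of $C_0^\infty(-k,+\infty)$, of
$$\max_{f\in F,\ \|f\|_{L^2}=1}\int_\R\left(|f'|^2+t^2|f|^2\right)\rd t .$$
The same infimum over the $n$-dimensional subspaces of $C_0^\infty(\R)$ is $E_n$. Each of the latter lies in $C_0^\infty(-k,+\infty)$ for some $k$, hence $\inf_k\lambda_n(k)=E_n$. Since $\omega$ is strictly decreasing by \eqref{E:Hadamard}, the result follows.
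\end{proof}

We may thus fix $k_0\geq2\sqrt{E_n+1}$ such that $0<\omega(k)\leq1$ and $\Psi_n(k)\neq0$ for all $k\geq k_0$.

\subsection{Hermite expansion of the eigenfunction}

Extend $u$ by zero to $x<0$. Its coefficients in the orthonormal basis $\{\Psi_m(\cdot-k),\ m\in\N^*\}$ of $L^2(\R)$ are
$$c_m(k):=\int_0^\infty u(x)\Psi_m(x-k)\rd x,\qquad\text{and}\qquad\sum_{m\geq1}c_m(k)^2=1 .$$
The Wronskian $u\,\Psi_m'(\cdot-k)-u'\,\Psi_m(\cdot-k)$ is integrable on $\R_+^*$, and so is its derivative $(\lambda_n(k)-E_m)\,u\,\Psi_m(\cdot-k)$. It therefore tends to zero at infinity. Integrating the derivative and using $u(0)=0$, we get Green's formula
\begin{equation}\label{E:Green}
(\lambda_n(k)-E_m)\,c_m(k)=s(k)\,\Psi_m(-k),\quad m\in\N^* .
\end{equation}
The equations with $m\neq n$ give the only estimate that we need on $u$.

\begin{lemma}\label{L:overlap}
For $k\geq k_0$ we have
$$0\leq1-c_n(k)^2\leq Cs(k)^2\qquad\text{and}\qquad s(k)^2\leq24\,k^{-3}.$$
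\end{lemma}

\begin{proof}
For $m\neq n$ we have $|\lambda_n(k)-E_m|\geq2|m-n|-1\geq|m-n|$. Hence \eqref{E:Green} and \eqref{E:sup} yield
$$1-c_n(k)^2=\sum_{m\neq n}c_m(k)^2\leq s(k)^2\sum_{m\neq n}\frac{\sqrt{2m-1}}{(m-n)^2},$$
and the last series converges.

On $[0,k/2]$ we have $(x-k)^2\geq k^2/4\geq\lambda_n(k)$, so $u$ is convex there as long as it is nonnegative. Since $u(0)=0$ and $u'(0)=s(k)>0$, it stays above its tangent at the origin: $u(x)\geq s(k)x$ on $[0,k/2]$. Therefore $1\geq\int_0^{k/2}u^2\rd x\geq s(k)^2k^3/24$.
\end{proof}

\subsection{The differential equation and proof of Theorem \ref{T:main}}

Square \eqref{E:Green} for $m=n$ and apply \eqref{E:Hadamard}. This gives $\omega^2c_n^2=-\omega'\,\Psi_n^2$, that is,
\begin{equation}\label{E:ODE}
\left(\frac1\omega\right)'(k)=\frac{c_n(k)^2}{\Psi_n(k)^2},\quad k\geq k_0 .
\end{equation}
By Lemma \ref{L:overlap} and \eqref{E:Psi}, it follows that
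\begin{equation}\label{E:ODE2}
\left(\frac1\omega\right)'(k)=\frac1a\,k^{2-2n}e^{k^2}\left(1+\cO(k^{-2})\right).
\end{equation}
For any fixed $p\in\R$, one integration by parts and l'H\^opital's rule show that
$$\int_{k_0}^kt^pe^{t^2}\rd t=\tfrac12k^{p-1}e^{k^2}\left(1+\cO(k^{-2})\right).$$
We integrate \eqref{E:ODE2} from $k_0$ to $k$, using this formula with $p=2-2n$ for the main term and with $p=-2n$ for the remainder. The constant $1/\omega(k_0)$ is absorbed in the error, and we obtain
$$\frac1{\omega(k)}=\frac1{2a}\,k^{1-2n}e^{k^2}\left(1+\cO(k^{-2})\right).$$
Since $2a=2^{2n-1}\gamma_n^2$, this is Part i). Inserting it in \eqref{E:ODE2}, we find
$$\lambda_n'(k)=-\omega(k)^2\left(\frac1\omega\right)'(k)=-4a\,k^{2n}e^{-k^2}\left(1+\cO(k^{-2})\right),$$
which is Part ii). \qed

\begin{remark}
The same equation gives an exponentially small relative error. By Lemma \ref{L:overlap}, \eqref{E:Hadamard} and Part ii), we have $1-c_n(k)^2=\cO(k^2\Psi_n(k)^2)$. Thus \eqref{E:ODE} reads $(1/\omega)'=\Psi_n^{-2}+\cO(k^2)$, whence
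$$\lambda_n(k)-E_n=\left(\int_{k_0}^k\frac{\mathrm dt}{\Psi_n(t)^2}\right)^{-1}\left(1+\cO(k^{2n+2}e^{-k^2})\right).$$
This is a rigorous form of the Hull--Julius formula for the present model.
\end{remark}

\section{Application to bulk states}\label{S:bulk}

We now deduce Theorems \ref{T:current} and \ref{T:loc}. The deduction follows the plan of \cite{HPS}, except that the Hermite function replaces the quasi-mode in the localization estimate. We assume that $\delta$ is small, and put $L:=|\log\delta|$ and $\kappa:=k_n(\delta)$.

\subsection{Wave numbers of bulk states}

As $\delta\downarrow0$ we have $\kappa\to+\infty$, and Part i) of Theorem \ref{T:main} reads
\begin{equation}\label{E:delta}
\delta=2a\,\kappa^{2n-1}e^{-\kappa^2}\left(1+\cO(\kappa^{-2})\right).
\end{equation}
Taking logarithms gives $\kappa^2=L+(2n-1)\log\kappa+\cO(1)$. Hence $\kappa^2\sim L$, and then
\begin{equation}\label{E:kappa}
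\kappa^2=L+\frac{2n-1}2\log L+\cO(1).
\end{equation}
In particular, for small $\delta$,
\begin{equation}\label{E:kappa2}
\sqrt L\leq\kappa\leq\sqrt L+C\,\frac{\log L}{\sqrt L}.
\end{equation}

\subsection{Velocity bound and proof of Theorem \ref{T:current}}

The function $k\mapsto k^{2n}e^{-k^2}$ decreases for $k\geq\sqrt n$. Part ii) of Theorem \ref{T:main} and \eqref{E:delta} therefore give, for all $k\geq\kappa$,
$$|\lambda_n'(k)|\leq4a\,\kappa^{2n}e^{-\kappa^2}\left(1+\cO(\kappa^{-2})\right)=2\kappa\delta\left(1+\cO(\kappa^{-2})\right).$$
In view of \eqref{E:kappa2}, there is $\mu_n>0$ such that
\begin{equation}\label{E:velocity}
\sup_{k\geq\kappa}|\lambda_n'(k)|\leq2\delta\sqrt L+\mu_n\frac{\delta\log L}{\sqrt L}
\end{equation}
for small $\delta$. Together with \eqref{E:current}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{T:loc}}

Set $\ell:=(1-\epsilon)\sqrt L$. By \eqref{E:bulk} and Plancherel's theorem,
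\begin{equation}\label{E:mass}
\int_0^\ell\|\varphi(x,\cdot)\|^2_{L^2(\R)}\rd x\leq\|\varphi\|^2_{L^2(\Omega)}\,\sup_{k\geq\kappa}\int_0^\ell u_n(x,k)^2\rd x .
\end{equation}
Let $k\geq\kappa$. Lemma \ref{L:overlap}, \eqref{E:Hadamard} and \eqref{E:velocity} give
$$\|u_n(\cdot,k)-c_n(k)\Psi_n(\cdot-k)\|^2_{L^2(\R)}=1-c_n(k)^2\leq C\delta\sqrt L .$$
Further, $|c_n(k)|\leq1$, and $k-x\geq\epsilon\kappa$ for $x\in(0,\ell)$ by \eqref{E:kappa2}. Consequently
\begin{equation}\label{E:split}
\int_0^\ell u_n(x,k)^2\rd x\leq2\int_{\epsilon\kappa}^\infty\Psi_n(t)^2\rd t+C\delta\sqrt L .
\end{equation}
By \eqref{E:Psi} and l'H\^opital's rule, $\int_T^\infty\Psi_n^2\sim\frac a2T^{2n-3}e^{-T^2}$ as $T\to+\infty$. This integral is thus at most $CT^{2n-1}e^{-T^2}$ for all $T\geq1$. Take $\delta$ so small that $\epsilon\kappa\geq1$. Then \eqref{E:kappa} yields
$$\int_{\epsilon\kappa}^\infty\Psi_n(t)^2\rd t\leq C\epsilon^{2n-1}\kappa^{2n-1}e^{-\epsilon^2\kappa^2}\leq C\epsilon^{2n-1}\delta^{\epsilon^2}L^{\frac{2n-1}2(1-\epsilon^2)},$$
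with constants independent of $\epsilon\in(0,1)$. Finally, since $\epsilon<1$, we have $\delta\sqrt L\leq\epsilon^{2n-1}\delta^{\epsilon^2}L^{\frac{2n-1}2(1-\epsilon^2)}$ once $\delta$ is below some $\delta_n(\epsilon)>0$. The theorem follows from \eqref{E:mass} and \eqref{E:split}. \qed

\end{document}
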